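\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[Loss of almost periodicity for Benjamin--Ono]{Failure of almost periodicity in time for the Benjamin--Ono equation with analytic quasi-periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the analogue of Deift's conjecture for the Benjamin--Ono equation. For almost every frequency vector with at least six entries, we give explicit real-analytic quasi-periodic data whose solution is global, stays quasi-periodic in space, is bounded with all its spatial derivatives, and is not almost periodic in time. Its Sobolev norms on the torus grow at least like a power of time. The proof combines a matching of the poles of nearby solutions with a multiscale bound at the spectral edge of a quasi-periodic Calogero--Moser matrix and a continuation to imaginary time.
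\end{abstract}

\maketitle

\section{introduction}

We study the long-time behaviour of quasi-periodic solutions to the Benjamin--Ono equation
\begin{equation}\label{BO}
u_t=\partial_x\big(|\partial_x|u-u^2\big),\qquad u(0)=u_0,
\end{equation}
which describes long internal waves in a deep fluid \cite{Ben}. Reversing time gives the sign convention of \cite{Pap}.

The data have the form $u_0(x)=U_0(\omega x)$, where $U_0$ is a function on $\T^\nu=\R^\nu/\Z^\nu$ and $\omega\in\R^\nu$ has rationally independent entries. As in \cite{Pap}, we write $u(t,x)=U(t,\omega x)$ and read \eqref{BO} as an equation on the torus, with $\partial_x=\omega\cdot\nabla$. This derivative is called \emph{tangential}. Derivatives in the other $\nu-1$ directions are called \emph{normal}.

Spatially periodic solutions of \eqref{BO} are almost periodic in time \cite{GK}, and the multi-phase solutions \cite{DK} are quasi-periodic in both variables. For KdV the periodic result is due to McKean and Trubowitz \cite{MT}, and Deift \cite{De1,De2} conjectured that it extends to almost periodic data. We consider this conjecture for \eqref{BO}, in the following form.

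\begin{definition}\label{defap}
A solution is \emph{almost periodic in time} if $t\mapsto u(t,\cdot)$ is a Bohr almost periodic function with values in $C_b(\R)$.
\end{definition}

Every almost periodic function of $(t,x)$ has this property, and the property forces the orbit to be precompact in $C_b(\R)$.

The conservation laws do not decide the question. They contain only tangential derivatives, so they do not control Sobolev norms on the torus \cite{AA,Pap}. This leaves a second question, namely whether those norms can really be unbounded. We answer both.

Write $\nu=d+1$ and $\omega=\omega_0(1,\alpha)$, with $\omega_0>0$ and $\alpha\in\R^d$. Let $|y|$ denote the distance from $y$ to $0$ in $\T^d$. Our assumption is that, for some $0<\gamma\le1$ and $0<\sigma<\frac14$,
\begin{equation}\label{DC}
|n\alpha|\ge\gamma|n|^{-\sigma}\qquad\text{for all }n\in\Z\setminus\{0\}.
\end{equation}
When $\nu\ge6$, this holds for almost every $\alpha$; see Section \ref{secdio}.

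\begin{theorem}\label{main}
Suppose $\omega$ has rationally independent entries and satisfies \eqref{DC}. There is a real-analytic $U_0:\T^\nu\to\R$ for which \eqref{BO} has a global real-analytic solution $U$ with the following properties.
\begin{enumerate}
\item For every $m\ge0$ we have $\|\partial_x^mU(t)\|_{L^\infty}\le C_m$ and $\|U(t)\|_{C^m(\T^\nu)}\le C_m(1+|t|)^m$.
\item There is $\epsilon_0>0$ such that, for every large $T$, one can find $t\in[0,T]$ and $\theta,\tilde\theta\in\T^\nu$ with
\[
|\theta-\tilde\theta|\le T^{-1/7}\qquad\text{and}\qquad|U(t,\theta)-U(t,\tilde\theta)|\ge\epsilon_0 .
\]
\end{enumerate}
In particular, $u(t,x)=U(t,\omega x)$ is not almost periodic in time.
\end{theorem}

\begin{corollary}\label{growth}
For the same solution and every $s>\frac{\nu-1}2$, there is $c>0$ such that
\[
\sup_{0\le t\le T}\|U(t)\|_{H^s(\T^\nu)}\ge T^{c}\qquad\text{for all large }T.
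\]
\end{corollary}

The data are large. We make no claim for $\nu\le5$, nor about weaker notions of almost periodicity, such as the mean-square one or the one at a single point $x$.

We now discuss earlier work. Local wellposedness of \eqref{BO} for quasi-periodic data was proved by energy methods in \cite{AA}. Papenburg \cite{Pap} lowered the required regularity by adapting Tao's gauge transform \cite{Tao} to the torus, and Schippa \cite{Sch} lowered it further. See \cite{Wang} for longer time scales. We know of no earlier counterexample to almost periodicity for \eqref{BO}.

For KdV, Deift's conjecture holds for small analytic quasi-periodic data with Diophantine frequencies \cite{BDGL}, and a program for a counterexample was proposed in \cite{DLVY}. Chapouto, Killip and Vi\c{s}an \cite{CKV} disproved its strong form with rough data, for which the solution loses spatial continuity. The closest result to ours is that of Zhang \cite{Zh}, who uses Baire's theorem to obtain smooth limit-periodic counterexamples for KdV and the defocusing cubic NLS. Those data have a frequency module that is not finitely generated. In Theorem \ref{main} the data are analytic and explicit, and the frequency vector is finite and typical.

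Our solution is a lattice of solitons with spacing $L\gg1$ and quasi-periodically varying speeds. On $\ell^2(\Z)$, let $\n$ be multiplication by $n$. Let $\Hi$ have entries $i/(n-m)$ off the diagonal and $0$ on it. For $y\in\T^d$ put $y_n=y+n\alpha$ and
\begin{equation}\label{defV}
v(y)=\frac1d\sum_{i=1}^d\sin^2(\pi y^i),\qquad \V_y=1+\operatorname{diag}\big(v(y_n)\big)+\frac2L\Hi .
\end{equation}
We think of $\V_y$ as the velocity operator. Define
\begin{equation}\label{defu}
G_y(t,z)=\big(L\n+t\V_y-i\V_y^{-1}-z\big)^{-1},\qquad u(t,x;y)=2\tr\big(G_y(t,x)\,\V_y^{-1}\,G_y(t,x)^*\big).
\end{equation}

\begin{theorem}[global solutions]\label{global}
Let $L\ge100$. For every $y\in\T^d$, formula \eqref{defu} defines a global solution of \eqref{BO}. It extends holomorphically in $(x,y)$ to the region $|\Im x|<c$, $|\Im y|<c/(1+|t|)$, where it is bounded uniformly in $t$. Moreover,
\begin{equation}\label{symm}
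u(t,x+L;y)=u(t,x;y+\alpha),\qquad u(-t,-x;-y)=u(t,x;y).
\end{equation}
\end{theorem}

Here is a heuristic account of why this solution loses regularity in $y$. The slowest solitons sit at the sites where $|y_n|$ is small. Those with $|y_n|\le r$ have speeds spread over an interval of length $r^2$. By \eqref{DC} they are at least about $r^{-1/\sigma}$ sites apart. Since $\Hi$ decays like the inverse distance, their coupling is about $r^{1/\sigma}$, which is much smaller than $r^2$. So they should keep their identity at all scales. The next theorem makes this precise. Let
\[
c_*=\inf_y\,\inf\operatorname{spec}\V_y,\qquad Q_y=\V_y-c_*\ge0,
\]
and for $0<r\le\frac12$ let
\begin{equation}\label{defh}
h(r)=\inf\big\{\langle Q_yf,f\rangle:\ y\in\T^d,\ \|f\|=1,\ f_n=0\text{ whenever }|y_n|<r\big\}.
\end{equation}

\begin{theorem}[edge bound]\label{edge}
Assume \eqref{DC}, and let $\delta>0$ be as in Section \ref{secnot}. If $L$ is large enough, then $h(r)\ge\frac2d\,r^{2+\delta}$ for all $0<r\le\frac12$.
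\end{theorem}

Now move to the frame travelling with speed $c_*$, and average the solution over times of size $N$. Since $Q_y\ge0$, the average against the Poisson kernel amounts to evaluating $G_y$ at the imaginary time $-iN$. The averaging smears out all solitons except one whose speed is extremely close to $c_*$. For a suitable phase $y$ such a soliton is present. After a change of $y$ of size about $N^{-1/4}$, it is not.

The surviving soliton is itself smeared over a long interval. It has fixed mass but tiny height, so it does not directly contradict uniform closeness of the two solutions. It is visible in the primitive $F=\partial_x^{-1}u$. This primitive also appears in \cite{Pap}, where a quasi-periodic solution is controlled through the gauge factor $e^{iF}$. For our solutions $e^{iF}$ is a Blaschke product, and its poles are determined locally by $u$. Consequently two uniformly close solutions have matching poles, and their primitives cannot drift apart (Lemma \ref{gauge}). The separation of tangential from normal regularity comes from \cite{Pap}. We do not need the Strichartz estimates used there.

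Several other ingredients have known sources. The link between \eqref{BO} and the Calogero--Moser system goes back to \cite{CLP}, and the description of that system by a rank-one commutator to \cite{KKS}. Formula \eqref{defu} is an infinite version of Matsuno's multi-soliton formula \cite{Mat}; compare \cite{Sun,Ger}. Lemma \ref{rankone} is a standard matrix analogue of Wu's identity \cite{Wu}. The induction at the spectral edge is modelled on work for short-range quasi-periodic operators \cite{FSW,Bj}, and Lemma \ref{IMS} is a long-range version of IMS localization \cite{CFKS}. Continuing analytically in a coupling constant of fixed sign is familiar from spectral averaging \cite{SW}.

\subsection{Organization of paper}
Section \ref{secnot} fixes notation and parameters. Section \ref{secprelim} treats rank-one commutators and the matching of poles. Theorem \ref{global} is proved in Section \ref{secglobal}, and Theorem \ref{edge} in Section \ref{secedge}. In Section \ref{secfinish} we deduce Theorem \ref{main} and Corollary \ref{growth}. Section \ref{secdio} discusses condition \eqref{DC}.

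\section{notation and basic properties}\label{secnot}

Since $\sigma<\frac14$, we can fix $\beta$ with $2<\beta<\frac1{2\sigma}$. We then fix $0<\delta\le\frac1{200}$ so small that
\begin{equation}\label{param}
\beta(1-\delta)>2+3\delta,\qquad \beta\sigma(2+\delta)<1-3\delta,\qquad \sigma<\tfrac14-3\delta .
\end{equation}
The second inequality implies $2\sigma(2+\delta)<1$. In Sections \ref{secglobal}--\ref{secfinish}, implicit constants may depend on $d,\gamma,\sigma,\beta,\delta$, but not on $L$, $y$, $t$ or the scale $N$. We always take $L\ge100$.

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $Q[f]=\langle Qf,f\rangle$. An \emph{interval} $\Lambda$ is a finite set of consecutive integers. We write $Q_\Lambda$ for the compression of $Q$ to $\ell^2(\Lambda)$, and $\one_\Lambda$ for the indicator vector of $\Lambda$. The subscript $y$ is often dropped. On smooth functions with bounded derivatives,
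\begin{equation}\label{absD}
|\partial_x|f(x)=\frac1{2\pi}\int_\R\frac{2f(x)-f(x+s)-f(x-s)}{s^2}\,ds .
\end{equation}

The operator $\Hi$ is the Fourier multiplier with symbol $2\sum_{k\ge1}k^{-1}\sin k\xi$, so $\|\Hi\|=\pi$. Also $\frac4d|y|^2\le v(y)\le1$. Testing $\V_0$ on the site $0$ gives $c_*\le1$. Hence
\begin{equation}\label{basic}
\tfrac12\le\V\le3,\qquad 0\le Q\le2,\qquad Q\ge\operatorname{diag}\big(v(y_n)\big)-\frac{2\pi}L .
\end{equation}
For every interval $\Lambda$,
\begin{equation}\label{comm}
[L\n_\Lambda,\V_\Lambda]=[L\n_\Lambda,Q_\Lambda]=2i(\one_\Lambda\one_\Lambda^*-I).
\end{equation}

There are two symmetries. Conjugation by the shift replaces $(\n,\V_y)$ by $(\n+1,\V_{y+\alpha})$. Conjugation by the antiunitary map $f_n\mapsto\overline{f_{-n}}$ replaces $(\n,\V_y)$ by $(-\n,\V_{-y})$.

\section{preliminaries}\label{secprelim}

\subsection{Rank-one commutators and multi-solitons}

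\begin{lemma}\label{rankone}
Let $Y,Z$ be Hermitian matrices with $[Y,Z]=i\varepsilon(ee^*-I)$, where $\varepsilon\neq0$ is real. Then the eigenvalues $z_j$ of $Z$ are simple, and there is an orthonormal eigenbasis $\phi_j$ with
\[
\langle e,\phi_j\rangle=1,\qquad \langle Y\phi_k,\phi_j\rangle=\frac{i\varepsilon}{z_k-z_j}\quad(j\ne k).
\]
\end{lemma}

\begin{proof}
If $P$ projects onto an eigenspace of $Z$, then $P[Y,Z]P=0$, so $(Pe)(Pe)^*=P$. Thus $P$ has rank one and $Pe$ is a unit vector. Take these vectors as the basis, and compute the off-diagonal entries of the commutator.
\end{proof}

We use the following form of the multi-soliton formula.

\begin{lemma}[Matsuno \cite{Mat}; see also \cite{Sun}]\label{matsuno}
Let $c_1,\dots,c_M>0$ be distinct and let $x_1,\dots,x_M\in\R$. Let $A(t)$ have diagonal entries $x_j+c_jt-i/c_j$ and off-diagonal entries $A_{jk}=2i/(c_k-c_j)$. Then $2\Im\tr(A(t)-x)^{-1}$ solves \eqref{BO}.
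\end{lemma}

\subsection{Matching of poles}
Let $\mathcal P_m$ be the set of multisets $P\subset\{-2\le\Im p\le-\frac13\}$ that have at most $m$ points in every open vertical strip of width one. For $P\in\mathcal P_m$ put
\[
u_P(x)=\sum_{p\in P}\frac{2|\Im p|}{|x-p|^2}.
\]
If $F'=u_P$, then $e^{iF}$ is a Blaschke product with poles $P$. For $k\ge2$ and $\Im z\ge1$ define
\begin{equation}\label{defS}
S_k(P,z)=\sum_{p\in P}(p-z)^{-k}=\frac1{2\pi}\int_\R\frac{u_P(x)}{(x-z)^k}\,dx .
\end{equation}
Counting points gives
\begin{equation}\label{Strivial}
|S_k(P,z)|\le C_{k,m}(\Im z)^{1-k}.
\end{equation}
The integral in \eqref{defS} bounds the difference of two such sums by a multiple of $\|u_P-u_{P'}\|_{L^\infty}(\Im z)^{1-k}$. The next lemma gains a full power of $\Im z$, as an integration by parts would if the primitives were close.

\begin{lemma}\label{gauge}
Given $m$ and $k\ge2$, there is $\epsilon_0>0$ with the following property. If $P,P'\in\mathcal P_m$ and $\|u_P-u_{P'}\|_{L^\infty}\le\epsilon_0$, then
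\[
|S_k(P,z)-S_k(P',z)|\le\tfrac14(\Im z)^{-k}\qquad\text{whenever }\Im z\ge1 .
\]
\end{lemma}

\begin{proof}
The set $\mathcal P_m$ is compact for vague convergence of counting measures, and $P\mapsto u_P$ is continuous for locally uniform convergence. This map is injective, because $P$ can be read off from the poles and residues of the meromorphic continuation of $u_P$.

Fix $0<\eta<1/(8m)$. By compactness and translation invariance, there is $\epsilon_0$ such that $\|u_P-u_{P'}\|_{L^\infty}\le\epsilon_0$ implies
\begin{equation}\label{test}
\Big|\sum_{P}\chi(p)-\sum_{P'}\chi(p)\Big|<1
\end{equation}
for every $\eta^{-1}$-Lipschitz function $\chi$ whose support has diameter at most one.

Join two points of $P\cup P'$ if they are within distance $\eta$. A connected set of $2m+1$ points would lie in a strip of width $\frac14$, which is impossible. So every component $K$ has at most $2m$ points and diameter at most $2m\eta$. Applying \eqref{test} to $\chi=(1-\operatorname{dist}(\cdot,K)/\eta)_+$ shows that $K$ contains equally many points of $P$ and $P'$.

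We thus have a bijection $P\to P'$ that moves each point by at most $2m\eta$. It follows that
\[
|S_k(P,z)-S_k(P',z)|\le C_{k,m}\,\eta\sum_{p\in P}|p-z|^{-k-1}\le C_{k,m}'\,\eta\,(\Im z)^{-k}.
\]
It remains to choose $\eta$ small.
\end{proof}

\section{global solutions}\label{secglobal}

We prove Theorem \ref{global} together with the following lemma.

\begin{lemma}\label{poles}
For real $t$ and $\Im z\ge-\frac14$ we have $\|G_y(t,z)\|_2\lesssim1$. There is an absolute constant $m$ such that, for all $t$ and $y$, we have $u(t,\cdot\,;y)=u_P$ for some $P=P(t,y)\in\mathcal P_m$. Moreover, $\tr G_y(t,z)^k=S_k(P,z)$ for $k\ge2$ and $\Im z\ge1$.
\end{lemma}

\subsection{Finite truncations}
Let $\Lambda=[-M,M]\cap\Z$, and on $\ell^2(\Lambda)$ set
\[
Y=L\n_\Lambda+t\V_\Lambda,\qquad A^\Lambda=Y-i\V_\Lambda^{-1},\qquad G^\Lambda=(A^\Lambda-z)^{-1}.
\]
By \eqref{comm} and Lemma \ref{rankone}, the matrix $A^\Lambda$ has the form in Lemma \ref{matsuno} when written in an eigenbasis of $\V_\Lambda$. Hence
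\begin{equation}\label{finite}
u^\Lambda(t,x)=2\Im\tr G^\Lambda=2\tr\big(G^\Lambda\V_\Lambda^{-1}(G^\Lambda)^*\big)
\end{equation}
solves \eqref{BO}. Since $\frac13\le\V_\Lambda^{-1}\le2$, the eigenvalues of $A^\Lambda$ lie in $\{-2\le\Im p\le-\frac13\}$. For the same reason, $\|G^\Lambda\|\le12$ when $\Im z\ge-\frac14$.

We also have $[\V_\Lambda,Y]=-2i(\one_\Lambda\one_\Lambda^*-I)$. By Lemma \ref{rankone} and $\|\V_\Lambda\|\le3$, the eigenvalues of $Y$ are at least $\frac23$ apart. So $\|(Y-z-i)^{-1}\|_2\lesssim1$, and the resolvent identity gives
\[
\|G^\Lambda\|_2\lesssim1\qquad\text{for }\Im z\ge-\tfrac14,
\]
uniformly in $M$ and $t$.

By \eqref{finite}, $u^\Lambda$ is therefore uniformly bounded in the strip $|\Im x|<\frac14$. All its $x$-derivatives are uniformly bounded, and by the equation so are its $t$-derivatives. Finally, $u^\Lambda=u_{P^\Lambda}$, where $P^\Lambda$ is the multiset of eigenvalues of $A^\Lambda$. Each eigenvalue contributes a fixed positive amount to $u^\Lambda$ near its real part. Hence $P^\Lambda\in\mathcal P_m$ for an absolute $m$.

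\subsection{Passage to the limit}
The operator $G=G_y(t,z)$ exists for $\Im z\ge-\frac14$, with $\|G\|\le12$. It is Hilbert--Schmidt, because $(L\n-i)^{-1}$ is and the other terms in \eqref{defu} are bounded.

Let $\tilde G$ be defined as $G$, with $\tilde\V=\V_\Lambda\oplus I$ in place of $\V$. As $M\to\infty$, the operators $\tilde\V^{\pm1}$ converge strongly to $\V^{\pm1}$. Thus
\[
\tilde G-G=\tilde G\,\big(t(\V-\tilde\V)-i(\V^{-1}-\tilde\V^{-1})\big)\,G\longrightarrow0
\]
in Hilbert--Schmidt norm. The block of $\tilde G$ outside $\Lambda$ also tends to zero in that norm. Hence $G^\Lambda\to G$ and $u^\Lambda\to u$.

The uniform derivative bounds and \eqref{absD} let us pass to the limit in \eqref{BO}. The bound on $\|G\|_2$ passes to the limit too. So do the identities $u^\Lambda=u_{P^\Lambda}$ and $\tr(G^\Lambda)^k=S_k(P^\Lambda,z)$, by compactness of $\mathcal P_m$. This proves Lemma \ref{poles}.

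\subsection{Analyticity and the solution on the torus}
The operator $\V_y$ is an entire function of $y$, and $\|\V_y-\V_{\Re y}\|\lesssim|\Im y|$ when $|\Im y|\le1$. By a Neumann series, both resolvents $(L\n+t\V_y\mp i\V_y^{-1}-x)^{-1}$ extend holomorphically to the region in Theorem \ref{global}, with bounded Hilbert--Schmidt norms. This gives the holomorphic extension of $u$. The identities \eqref{symm} follow from the two symmetries in Section \ref{secnot}. Theorem \ref{global} is proved.

For $\theta=(\theta_0,\theta')\in\R\times\R^d$ define
\begin{equation}\label{defU}
U(t,\theta)=u(t,L\theta_0;\theta'-\theta_0\alpha).
\end{equation}
By \eqref{symm}, $U(t)$ is a function on $\T^\nu$, and $U(-t,-\theta)=U(t,\theta)$. It solves \eqref{BO} with frequency vector $(1,\alpha)/L$. It is real-analytic, including in $t$ by the same Neumann series. Cauchy's estimates give part (1) of Theorem \ref{main}.

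This is the only smooth solution on the torus with its initial data. Indeed, the difference $W$ of two solutions $U,\tilde U$ obeys $\frac{d}{dt}\|W\|_{L^2}^2\le\|\partial_x(U+\tilde U)\|_{L^\infty}\|W\|_{L^2}^2$, as in \cite{Pap}.

\section{lower bound at the spectral edge}\label{secedge}

This section proves Theorem \ref{edge} by induction on scales. Throughout,
\[
a=\frac2d,\qquad r_N=\frac\gamma2N^{-\sigma}.
\]

\subsection{Setup of the induction}
Let
\[
\rho_0=(\pi d/L)^{1/2},\qquad\rho_{j+1}=\rho_j^{1+\delta},\qquad a_j=8^{-j}a .
\]
For $L$ large, all $\rho_j$ are small and $a_{j+1}\ge a\rho_j^\delta$ for every $j\ge0$. We shall prove, for every $j$,
\begin{equation}\label{Hj}
h(r)\ge a_jr^2\qquad\text{for }\rho_j\le r\le\tfrac12 .\tag{$\mathrm H_j$}
\end{equation}
The statements $(\mathrm H_0),\dots,(\mathrm H_j)$ imply $h(r)\ge ar^{2+\delta}$ for $r\ge\rho_j$. So they yield the theorem. The statement $(\mathrm H_0)$ follows from the last inequality in \eqref{basic}.

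The next two lemmas assume that the desired bound is known down to the scale $r_N$:
\begin{equation}\label{known}
h(r)\ge ar^{2+\delta}\qquad\text{for }r_N\le r\le\tfrac12 .
\end{equation}

\subsection{Counting eigenvalues}

\begin{lemma}\label{count}
Assume \eqref{known}. Let $\Lambda$ be an interval of $M\le N$ sites, and let $E_0<E_1<\cdots$ be the eigenvalues of $Q_{y,\Lambda}$. Then $E_i\gtrsim(i/M)^{\sigma(2+\delta)}$ for $i\ge1$. Consequently,
\[
\sum_{i\ge1}\big(E_i^{-1}+E_i^{-2}\big)\lesssim M .
\]
\end{lemma}

\begin{proof}
Put $r=\frac\gamma2(i/M)^\sigma\ge r_N$. By \eqref{DC}, two sites with $|y_n|<r$ are more than $M/i$ apart. So $\Lambda$ contains at most $i$ such sites, and the min-max principle gives $E_i\ge h(r)$. The bound on the sums follows because $2\sigma(2+\delta)<1$.
\end{proof}

\subsection{Localization to intervals}
Define
\[
Q^{[N]}=\frac1N\sum_{|\Lambda|=N}Q_\Lambda,
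\]
where the sum runs over all intervals of $N$ sites. The difference $Q-Q^{[N]}$ does not tend to zero in norm, because $\Hi$ has long range. However, it lives at low frequencies, and these can be controlled through Lemma \ref{rankone}.

\begin{lemma}\label{IMS}
Let $N$ be a power of two and assume \eqref{known}. If $L$ is large enough, independently of $N$, then
\[
Q^{[N]}\le2Q+2N^{-1+\delta}.
\]
\end{lemma}

\begin{proof}
In this proof $M$ and $M'$ range over the powers of two up to $N$. Two sites at distance $k$ lie together in $(M-k)_+$ intervals of $M$ sites. Hence $Q-Q^{[M]}$ is $2/L$ times the multiplier with symbol
\[
b_M(\xi)=2\sum_{k\ge1}\min\Big(\frac1k,\frac1M\Big)\sin k\xi,\qquad|\xi|\le\pi .
\]
This is the difference between the symbol of $\Hi$ and its Fej\'er mean, so $|b_M|\le2\pi$. Summation by parts gives $|b_M(\xi)|\lesssim(M|\xi|)^{-1}$.

Let $K_M(\xi)=|M^{-1}\sum_{k=1}^Me^{ik\xi}|^2$. Since $K_M\gtrsim1$ on $|\xi|\le\pi/M$, we obtain
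\begin{equation}\label{symbol}
|b_M|\lesssim\sum_{M'\le M}\frac{M'}{M}K_{M'} .
\end{equation}

Let $\|f\|=1$ and $|\Lambda|=M$. By \eqref{comm} and Lemma \ref{rankone}, the vector $\one_\Lambda$ has coefficient one along every eigenvector of $Q_\Lambda$. So Cauchy--Schwarz and Lemma \ref{count} give
\[
|\langle f,\one_\Lambda\rangle|^2\le\Big(\sum_{i\ge0}\frac1{E_i+M^{-1}}\Big)\big(Q_\Lambda[f]+M^{-1}\|f\|_{\ell^2(\Lambda)}^2\big)\lesssim M\,Q_\Lambda[f]+\|f\|^2_{\ell^2(\Lambda)} .
\]
The quadratic form of the multiplier $K_M$ is $M^{-2}\sum_{|\Lambda|=M}|\langle f,\one_\Lambda\rangle|^2$. It is therefore $\lesssim Q^{[M]}[f]+M^{-1}$. With \eqref{symbol}, this yields
\[
Q^{[M]}[f]\le Q[f]+\frac CL\sum_{M'\le M}\frac{M'}M\Big(Q^{[M']}[f]+\frac1{M'}\Big).
\]
Let $\mu$ be the maximum over $M$ of $Q^{[M]}[f]/(Q[f]+M^{-1+\delta})$. Summing the geometric series gives $\mu\le1+C'L^{-1}(\mu+1)$. Hence $\mu\le2$ for large $L$.
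\end{proof}

\subsection{An interval with one resonant site}
Assume now $(\mathrm H_0),\dots,(\mathrm H_j)$, and write $\rho=\rho_j$. Let $N$ be the power of two with $\rho^{-\beta}\le N<2\rho^{-\beta}$. By \eqref{param}, and since $\rho$ is small,
\begin{equation}\label{gap}
g:=ar_N^{2+\delta}\ge\rho^{1-3\delta},\qquad N^{-1+\delta}\le\tfrac18a_j\rho_{j+1}^2 .
\end{equation}
In particular $r_N\ge\rho$, so \eqref{known} holds.

Let $I=[-N,N]\cap\Z$, and let $\lambda(y)\ge0$ be the lowest eigenvalue of $Q_{y,I}$. By \eqref{DC},
\begin{equation}\label{others}
|y_n|\ge r_N\qquad\text{whenever }|y|\le r_N\text{ and }n\in I\setminus\{0\}.
\end{equation}

\begin{lemma}\label{onesite}
We have $\lambda(y)\ge\frac12a_j|y|^2$ for all $|y|\le r_N$.
\end{lemma}

\begin{proof}
By \eqref{others} and \eqref{Hj},
\begin{equation}\label{outer}
\lambda(y)\ge h(|y|)\ge a_j|y|^2\qquad\text{for }\rho\le|y|\le r_N .
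\end{equation}
It remains to treat $|y|\le\rho$.

If $\lambda(0)\ge g/2$, then $\lambda(y)\ge g/2-C\rho\ge\rho^2$, and we are done. So suppose $\lambda(0)<g/2$. By \eqref{others} and min-max, the second eigenvalue of $Q_{0,I}$ is at least $g$. Thus $\lambda$ extends holomorphically to a complex ball $|y|\le cg$, on which $|\lambda|\le g$.

The antiunitary symmetry shows that $\lambda$ is even. Testing $\frac12(Q_{y,I}+Q_{-y,I})$ on the lowest eigenvector of $Q_{0,I}$ then gives
\begin{equation}\label{real}
0\le\lambda(y)\le\lambda(0)+C|y|^2\qquad\text{for real }y .
\end{equation}

Put $R=\rho^{1-\delta}$ and $K=\lambda(0)+R^2$. By \eqref{gap}, $R/g\le\rho^{2\delta}$. So on the complex ball of radius $R$, the function $\lambda$ differs from its Taylor polynomial of degree $\lceil1/\delta\rceil$ by $O(\rho^2)$. By \eqref{real}, this polynomial is $O(K)$ on the real ball of radius $R$. Its degree is fixed, so it is also $O(K)$ on the complex ball, and hence so is $\lambda$. Cauchy's estimates and evenness now give, for $|y|\le\rho$,
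\begin{equation}\label{taylor}
\lambda(y)=\lambda(0)+q(y)+O\big(K|y|^4/R^4\big),\qquad|q(y)|\lesssim K|y|^2/R^2,
\end{equation}
where $q$ is a quadratic form.

If $\lambda(0)\ge R^2$, then \eqref{taylor} gives $\lambda(y)\ge\lambda(0)(1-C\rho^{2\delta})\ge\rho^2$. Otherwise $K\le2R^2$. In this case write $y=\tau y'$, with $|y'|=\rho$ and $0\le\tau\le1$. Applying \eqref{taylor} at both points, and then \eqref{outer}, we find
\[
\lambda(y)=(1-\tau^2)\lambda(0)+\tau^2\lambda(y')+O\big(\tau^2\rho^4/R^2\big)\ge\big(a_j-C\rho^{2\delta}\big)|y|^2 .
\]
The lemma follows because $a_j\ge a\rho^\delta$.
\end{proof}

\subsection{Closing the induction}
Let $\rho_{j+1}\le r\le\rho$, and let $f$ be a unit vector that vanishes wherever $|y_n|<r$. We claim that, for every interval $\Lambda$ of $N$ sites,
\[
Q_\Lambda[f]\ge\tfrac12a_jr^2\|f\|_{\ell^2(\Lambda)}^2 .
\]
If $|y_n|\ge r_N$ on $\Lambda\cap\operatorname{supp}f$, this follows from \eqref{Hj}. Otherwise some $n\in\Lambda$ has $r\le|y_n|<r_N$. Then $\Lambda\subset n+I$, and the claim follows from Lemma \ref{onesite} at the phase $y_n$.

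Summing over $\Lambda$ gives $Q^{[N]}[f]\ge\frac12a_jr^2$. By Lemma \ref{IMS} and \eqref{gap},
\[
Q[f]\ge\tfrac14a_jr^2-N^{-1+\delta}\ge\tfrac18a_jr^2 .
\]
This proves $(\mathrm H_{j+1})$, and with it Theorem \ref{edge}. From now on $L$ is fixed, and Lemmas \ref{count} and \ref{IMS} are available at every scale.

\section{Finishing the proof: averaging in time}\label{secfinish}

Let $N$ be a large power of two, and set
\[
r=N^{-\frac14+3\delta},\qquad\ell=N^{\frac12+3\delta},\qquad k=\lceil1/\delta\rceil .
\]

\subsection{Choice of two phases}
By the definition of $c_*$, there are $y$ and a unit vector $f$ with $Q_y[f]\le N^{-1+\delta}$. By Lemma \ref{IMS}, some interval $\Lambda$ of $N$ sites then has lowest eigenvalue $E_0\le4N^{-1+\delta}$. By Theorem \ref{edge}, it contains a site with $|y_n|\le N^{-1/3}$. After a shift we may assume that
\[
|y|\le N^{-1/3}\qquad\text{and}\qquad\Lambda\subset[-N,N].
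\]

Let $\phi$ be the corresponding unit eigenvector, extended by zero, and let $\bar n=\langle\n\phi,\phi\rangle\in[-N,N]$. Lemma \ref{count} gives $E_i\ge2E_0$ for $i\ge1$. Hence Lemmas \ref{rankone} and \ref{count} yield
\begin{equation}\label{quasimode}
\|L(\n-\bar n)\phi\|^2=\sum_{i\ge1}\frac4{(E_i-E_0)^2}\lesssim N,\qquad\|Q_y\phi\|^2\le2Q_y[\phi]\lesssim N^{-1+\delta}.
\end{equation}

Choose $\tilde y$ with $|\tilde y-y|=2r$. By \eqref{DC} and the last inequality in \eqref{param}, for $|n|\le3N$ we have
\begin{equation}\label{phases}
|\tilde y_n|\ge r,\qquad\text{and}\qquad|y_n|\ge r\ \text{ unless }n=0 .
\end{equation}

\subsection{Imaginary time}
Put $z=L\bar n+i\ell$. For $w\in\{y,\tilde y\}$ and $\Im t\le0$, define
\[
\mathcal G_w(t)=\big(L\n+tQ_w-i\V_w^{-1}-z\big)^{-1}.
\]
Since $Q_w\ge0$, this is holomorphic in the open lower half-plane and continuous up to the boundary, with $\|\mathcal G_w(t)\|\le1/\ell$. For real $t$ it equals $G_w(t,z+c_*t)$.

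Apply Poisson's formula to $\mathcal G_w$ and $\mathcal G_w^k$. By Lemma \ref{poles}, the integrals converge in the Hilbert--Schmidt and trace norms respectively. We obtain $\|\mathcal G_w(-iN)\|_2\lesssim1$ and
\begin{equation}\label{poisson}
\tr\mathcal G_w(-iN)^k=\int_\R S_k\big(P(t,w),z+c_*t\big)\,\frac{N\,dt}{\pi(N^2+t^2)} .
\end{equation}
We write
\[
B_w=L(\n-\bar n)-iNQ_w-i\V_w^{-1}-i\ell,\qquad\text{so that}\quad\mathcal G_w(-iN)=B_w^{-1}.
\]

\begin{lemma}\label{coercive}
For $N$ large, the inequality $\|B_wf\|\ge N^{\frac12+5\delta}\|f\|$ holds for all $f$ in the domain if $w=\tilde y$. If $w=y$, it holds for all such $f$ with $f_0=0$.
\end{lemma}

\begin{proof}
We may assume $\|f\|=1$ and $\|B_wf\|\le N$. By \eqref{basic}, $L\|(\n-\bar n)f\|\le4N$. Hence at least $\frac34$ of the mass of $f$ lies in $|n|\le2N$. Keeping only the intervals contained in $[-3N,3N]$ and using \eqref{phases}, we get $Q_w^{[N]}[f]\ge\frac34h(r)$.

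On the other hand, $NQ_w[f]\le-\Im\langle B_wf,f\rangle\le\|B_wf\|$. So Lemma \ref{IMS} gives
\[
\|B_wf\|\ge\tfrac38Nh(r)-N^\delta .
\]
By Theorem \ref{edge}, $h(r)\ge aN^{-\frac12+\frac{23}4\delta}$, which proves the lemma.
\end{proof}

\begin{lemma}\label{traces}
As $N\to\infty$,
\[
\tr B_{\tilde y}^{-k}=o(\ell^{-k}),\qquad\tr B_y^{-k}=(i/\ell)^k+o(\ell^{-k}).
\]
\end{lemma}

\begin{proof}
Let $\eta=N^{-\frac12-5\delta}$. By the choice of $k$, we have $\eta^{k-2}=o(\ell^{-k})$. Lemma \ref{coercive} gives $\|B_{\tilde y}^{-1}\|\le\eta$, so
\[
|\tr B_{\tilde y}^{-k}|\le\eta^{k-2}\|B_{\tilde y}^{-1}\|_2^2=o(\ell^{-k}).
\]

Now let $\mathcal G=B_y^{-1}$. By \eqref{quasimode}, both $(B_y+i\ell)\phi$ and $(B_y^*-i\ell)\phi$ have norm $O(N^{\frac12+\delta})$. Since $\|\mathcal G\|\le1/\ell$ and $N^{\frac12+\delta}\ell^{-2}=\eta$, it follows that
\[
\mathcal G\phi=\frac i\ell\phi+O(\eta),\qquad\mathcal G^*\phi=-\frac i\ell\phi+O(\eta).
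\]
With $\Pi=I-\phi\phi^*$, this says
\begin{equation}\label{block}
\mathcal G=\frac i\ell\phi\phi^*+\Pi\mathcal G\Pi+O(\eta)\qquad\text{in operator norm}.
\end{equation}

By Lemma \ref{coercive}, $\|\mathcal Gf\|\le\eta\|f\|$ on the subspace $\{f:(\mathcal Gf)_0=0\}$, which has codimension at most one. So the second singular value of $\mathcal G$ is at most $\eta$. The block diagonal operator in \eqref{block} has second singular value at least $\min(1/\ell,\|\Pi\mathcal G\Pi\|)$. Since $\eta=o(1/\ell)$, we conclude that $\|\Pi\mathcal G\Pi\|\lesssim\eta$.

Thus $\mathcal G=\frac i\ell\phi\phi^*+\mathcal E$, with $\|\mathcal E\|\lesssim\eta$ and $\|\mathcal E\|_2\lesssim1$. Expand $\tr\mathcal G^k$. The mixed terms have rank one and contribute $O(\ell^{1-k}\eta)$. The term $\tr\mathcal E^k$ is $O(\eta^{k-2})$. Both are $o(\ell^{-k})$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
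Let $D(t)$ be the difference between the values of $S_k(P(t,w),z+c_*t)$ at $w=y$ and at $w=\tilde y$. By \eqref{poisson} and Lemma \ref{traces}, for large $N$,
\[
\int_\R|D(t)|\,\frac{N\,dt}{\pi(N^2+t^2)}\ge\tfrac12\ell^{-k}.
\]
Put $T_N=N^{\frac32+4\delta}$. By \eqref{Strivial}, the region $|t|>T_N$ contributes $O(NT_N^{-1}\ell^{1-k})=O(N^{-\delta}\ell^{-k})$. So $|D(t)|>\frac14\ell^{-k}$ for some $|t|\le T_N$.

By Lemmas \ref{gauge} and \ref{poles}, there is then $x\in\R$ with
\[
|u(t,x;y)-u(t,x;\tilde y)|>\epsilon_0,
\]
where $\epsilon_0$ does not depend on $N$. By \eqref{defU}, these are the values of $U(t)$ at two points of $\T^\nu$ at distance $2r$. Since $U(-t,-\theta)=U(t,\theta)$, we may take $t\ge0$.

Given a large $T$, choose the largest $N$ with $T_N\le T$. As $\delta\le\frac1{200}$, we have $2r\lesssim T^{-0.15}$. This proves part (2) for the frequency vector $(1,\alpha)/L$.

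If $U$ solves \eqref{BO} with a given frequency vector, then $\mu U(\mu^2t,\theta)$ solves it with $\mu$ times that vector. Taking $\mu=L\omega_0$ gives parts (1) and (2) for $\omega$, because $0.15>\frac17$.

Finally, part (2) shows that the family $\{U(t)\}$ is not equicontinuous, so it is not precompact in $C(\T^\nu)$. The line $\R\omega$ is dense in the torus, so restriction to it is an isometry into $C_b(\R)$. Hence the orbit of $u$ is not precompact, and $u$ is not almost periodic in time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
Choose $0<\kappa<\min(1,s-\frac d2)$. For $J\ge1$, the number of $n\in\Z^\nu$ with $|n|\le K$ and $|\omega\cdot n|\le J$ is $O(K^dJ)$. Therefore, for large $m$,
\[
\sum_{n\in\Z^\nu}\frac{\langle n\rangle^{2\kappa}}{\langle n\rangle^{2s}+|\omega\cdot n|^{2m}}<\infty .
\]
By Cauchy--Schwarz we get the anisotropic embedding (compare \cite{Pap})
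\[
\|U\|_{C^\kappa}\le C\big(\|U\|_{H^s}+\|\partial_x^mU\|_{L^2}\big).
\]
The last term is bounded in time by part (1) of Theorem \ref{main}. By part (2), $\sup_{0\le t\le T}\|U(t)\|_{C^\kappa}\ge\epsilon_0T^{\kappa/7}$. So any $c<\kappa/7$ works.
\end{proof}

\section{Diophantine conditions}\label{secdio}

Let $d\ge5$ and fix $\sigma\in(\frac15,\frac14)$. For each $n\ne0$, the set of $\alpha\in\T^d$ with $|n\alpha|<\gamma|n|^{-\sigma}$ has measure $O(\gamma^d|n|^{-d\sigma})$. These measures are summable because $d\sigma>1$. Letting $\gamma\to0$ shows that almost every $\alpha$ satisfies \eqref{DC} for some $\gamma$.

The sign of $\omega_0$ is immaterial, since one may replace $(\omega,\theta)$ by $(-\omega,-\theta)$. Thus Theorem \ref{main} applies to almost every $\omega\in\R^\nu$ when $\nu\ge6$. In particular, it applies to almost every vector that satisfies the usual Diophantine condition $|\omega\cdot n|\ge c|n|^{-\tau}$.

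\begin{remark}
By Dirichlet's theorem, \eqref{DC} forces $\sigma\ge1/d$, so our hypothesis cannot hold with fewer than six frequencies. The restriction $\sigma<\frac14$ enters through the first inequality in \eqref{gap}, through the sum of $E_i^{-2}$ in Lemma \ref{count}, and through \eqref{phases}. We do not know whether it is necessary.
\end{remark}

\end{document}
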